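\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\theoremstyle{definition}
\newtheorem*{defn}{Definition}
\newtheorem{para}[thm]{}
\numberwithin{equation}{thm}

\newcommand{\D}{\mathsf{D}}
\newcommand{\Dc}{\D_{\mathsf{fg}}}
\newcommand{\bb}{\mathsf{b}}
\newcommand{\Dbc}{\Dc^{\bb}}
\newcommand{\CE}{\mathcal{E}}
\newcommand{\CF}{\mathcal{F}}
\newcommand{\CS}{\mathcal{S}}
\newcommand{\CU}{\mathcal{U}}
\newcommand{\CV}{\mathcal{V}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\ip}{\mathfrak{p}}
\newcommand{\iq}{\mathfrak{q}}
\newcommand{\ir}{\mathfrak{r}}
\newcommand{\lto}{\longrightarrow}
\newcommand{\tri}{\overset{+}{\longrightarrow}}
\newcommand{\RG}{\mathsf{R}\Gamma}
\newcommand{\aisle}[1]{\mathsf{aisle}\langle #1\rangle}
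\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\rhom}{\mathsf{R}Hom}
\DeclareMathOperator{\ext}{Ext}
\DeclareMathOperator{\spec}{Spec}
\DeclareMathOperator{\supp}{Supp}
\DeclareMathOperator{\h}{H}
\DeclareMathOperator{\V}{V}
\DeclareMathOperator{\lth}{length}

\begin{document}

\title[A short proof of the classification of $t$-structures]{A short proof of the classification of $t$-structures by filtrations of the spectrum}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $R$ be a commutative Noetherian ring. Alonso, Jerem\'{\i}as and Saor\'{\i}n classified the compactly generated $t$-structures on $\D(R)$ by filtrations of $\spec(R)$. When $R$ has a dualizing complex, they identified the $t$-structures on $\Dbc(R)$ with the filtrations that satisfy the weak Cousin condition. We give short proofs of both theorems, including the version for $\Dc(R)$ over a ring with a pointwise dualizing complex. The first comes down to clearing denominators in a complex of free modules over a domain. For the second, we obtain the truncation of a bounded complex by taking finitely many cones of maps from shifts of modules $R/\ip$. Each cone lowers a length by one.
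\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}

Since \cite{BBD}, the usual way to produce a $t$-structure on a derived category of sheaves has been to let the degree of truncation vary from point to point. For coherent sheaves the difficulty is that the truncations of a coherent complex may fail to be coherent. Deligne saw that they remain coherent if there is a dualizing complex and the degree of truncation increases under specialization no faster than the codimension. Versions of this result are due to Bezrukavnikov \cite{Bez}, Gabber \cite{Ga}, Kashiwara \cite{Ka}, and Arinkin and Bezrukavnikov \cite{AB}.

Over a commutative Noetherian ring $R$, Stanley \cite{St} showed that a $t$-structure on $\Dbc(R)$ is determined by a filtration of $\spec(R)$, and conjectured which filtrations occur. Alonso, Jerem\'{\i}as and Saor\'{\i}n \cite{AJS} obtained the following results. The $t$-structures on $\D(R)$ generated by objects of $\Dc^-(R)$ are the compactly generated ones, and they correspond bijectively to the filtrations by supports (their Theorems~3.10 and~3.11). Such a $t$-structure can restrict to complexes with finitely generated homologies only if its filtration satisfies the weak Cousin condition (Theorem~4.4). This condition is sufficient for $\Dbc(R)$ when $R$ has a dualizing complex, and so it classifies the $t$-structures on that category (Theorem~6.9 and Corollary~6.11). For $\Dc(R)$ a pointwise dualizing complex is enough (Corollary~6.10). Our purpose is to prove all of these statements by a shorter route.

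In \cite{AJS}, sufficiency is proved by induction on the length of the filtration. One first expresses the truncation functors through local cohomology, and then establishes vanishing and finiteness criteria for local cohomology by duality. Takahashi \cite{Ta} extended the theorem to CM-excellent rings of finite dimension. He obtains the finiteness from Faltings' annihilator theorem for complexes, which he reduces to a theorem of Kawasaki. The proof closest to ours is that of \cite[Theorem~1]{Bez} and \cite[Theorem~3.10]{AB}. It is an induction over closed subschemes, possibly nonreduced: a complex is corrected on both sides near a generic point, and what remains is realized on a smaller subscheme. This requires comparing the perverse subcategories of a scheme with those of its subschemes. As for the classification on $\D(R)$, Hrbek \cite{Hr} proved it for arbitrary commutative rings, and Herbera, Hrbek and Le Gros \cite{HHL} have recovered it from a classification of semi-Bousfield classes. These works cover rings or spaces that we do not consider here.

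From \cite{Bez, AB} we keep the use of Noetherian induction and of the dual perversity, but we apply the induction to a different set. To a complex $X$ we attach the set of primes at which $X$ fails to lie in the co-aisle. At a generic point $\ip$ of this set the failure is measured by a module of finite length, and the cone of a suitable map $R/\ip[-i]\to X$ lowers that length by one. The ring and the filtration stay fixed during the induction, and $X$ is only modified on one side. We use no finiteness or annihilator theorem for local cohomology and no bound on the Krull dimension.

The paper is arranged as follows. In \S\ref{prelim} we fix notation and give a test for membership in the co-aisle. In \S\ref{generated} we classify the aisles generated by objects of $\Dc^-(R)$ (Theorem~\ref{classification}). There the test and one factorization (Lemma~\ref{denominators}) replace the lemmas in \cite[3.1--3.6]{AJS}. In \S\ref{necessity} we deduce the necessity of the weak Cousin condition from Nakayama's lemma (Theorem~\ref{nec}). The induction just described is carried out in \S\ref{sufficiency} (Proposition~\ref{induction}), and gives Theorem~\ref{main} and Corollary~\ref{all}. No result of \cite{AJS} is used. Apart from standard facts on Noetherian rings and derived categories, we rely on the existence of the aisle generated by a set of objects and on the first properties of dualizing complexes. These are stated in \ref{tstr} and \ref{dual}.

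\section{Notation and preliminaries}
\label{prelim}

\noindent\textbf{Conventions.}
Throughout, $R$ is a commutative Noetherian ring and $\D(R)$ is its derived category, graded cohomologically. For $\sharp\in\{-,+,\bb,\text{``blank''}\}$, we write $\Dc^\sharp(R)$ for the complexes with finitely generated homologies that satisfy the boundedness condition $\sharp$. We put $\Hom=\Hom_{\D(R)}$ and $\ext^i(X,Y)=\Hom(X[-i],Y)$. The residue field at $\ip$ is $k(\ip)$, and $\supp(M)=\{\ip\,;\,M_\ip\neq0\}$.

If $X\in\Dc^-(R)$ and $Y\in\Dc^+(R)$, then $\rhom(X,Y)$ belongs to $\Dc^+(R)$ and its formation commutes with localization. We use this without comment.

\begin{para}
\label{tstr}
For classes $\CU$ and $\CF$ in a triangulated category, $\CU*\CF$ is the class of objects $X$ that fit in a distinguished triangle
\[
U\lto X\lto Y\tri \qquad (U\in\CU,\ Y\in\CF).
\]
The operation $*$ is associative by the octahedral axiom. The pair $(\CU,\CF[1])$ is a $t$-structure if $\CU[1]\subset\CU$, $\CF[-1]\subset\CF$, $\Hom(\CU,\CF)=0$ and every object lies in $\CU*\CF$. In that case the \emph{aisle} $\CU$ and the \emph{co-aisle} $\CF$ are each other's orthogonals, the triangle is unique, and $X\mapsto U$ is right adjoint to the inclusion of $\CU$.

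Let $\CS$ be a set of objects of $\D(R)$. The smallest class that contains $\CS$ and is closed under $[1]$, extensions and coproducts is an aisle \cite[Proposition~3.2]{AJSo1}, denoted $\aisle{\CS}$. Its co-aisle consists of the $Y$ such that $\rhom(X,Y)\in\D^{>0}(R)$ for all $X\in\CS$. An aisle is \emph{compactly generated} if $\CS$ can be chosen to consist of compact objects, that is, of perfect complexes \cite[Proposition~6.3]{Ri}.
\end{para}

\begin{para}
A \emph{filtration by supports}, or \emph{sp-filtration}, is a family $\phi=(\phi(i))_{i\in\ZZ}$ of subsets of $\spec(R)$ that are stable under specialization and satisfy $\phi(i)\supset\phi(i+1)$. We define
\begin{align*}
\CU_\phi&:=\{X\in\D(R)\,;\ \supp(\h^i(X))\subset\phi(i)\text{ for all }i\},\\
\CF_\phi&:=\{Y\in\D(R)\,;\ \ext^i(R/\ip,Y)=0\text{ for all }i\text{ and all }\ip\in\phi(i)\}.
\end{align*}
Both classes are closed under extensions. Moreover $\CU_\phi$ is closed under $[1]$ and coproducts, and $\CF_\phi$ under $[-1]$.

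A finitely generated module $M$ has a \emph{prime filtration}, that is, a finite filtration with factors $R/\ip$ where $\ip\in\supp(M)$. Hence each object of $\CU_\phi\cap\Dbc(R)$ is a finite iterated extension of complexes $R/\ip[-i]$ with $\ip\in\phi(i)$, and therefore
\begin{equation}
\label{devissage}
\Hom(\CU_\phi\cap\Dbc(R),\ \CF_\phi)=0.
\end{equation}
\end{para}

\begin{lem}
\label{test}
If $Y\in\D(R)$ is not in $\CF_\phi$, there are $i\in\ZZ$ and $\ip\in\phi(i)$ such that $\ext^i(R/\ip,Y)$ is a nonzero torsion-free $R/\ip$-module.
\end{lem}

\begin{proof}
Choose $i$ and $\ip\in\phi(i)$ with $\ext^i(R/\ip,Y)\neq0$, taking $\ip$ maximal for this $i$. For $a\notin\ip$ there is an exact sequence
\[
\ext^i(R/(\ip+aR),Y)\lto\ext^i(R/\ip,Y)\overset{a}{\lto}\ext^i(R/\ip,Y).
\]
Its first term is zero, because a prime filtration of $R/(\ip+aR)$ involves only primes that strictly contain $\ip$.
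\end{proof}

\section{Aisles generated by bounded above complexes}
\label{generated}

The classification rests on two lemmas. In the first we pass to the domain $R/\ip$, as in \cite[Lemma~3.6]{AJS}. Maps lifted from a localization are also used for this purpose in \cite[\S5]{LS}.

\begin{lem}
\label{denominators}
Let $X\in\Dc^-(R)$ and $Y\in\D(R)$ satisfy $\rhom(X,Y)\in\D^{>0}(R)$. If $\ip\in\supp(\h^j(X))$ and $i\le j$, then some $a\notin\ip$ annihilates $\ext^i(R/\ip,Y)$.
\end{lem}

\begin{proof}
We may take $j$ to be the largest integer with $\h^j(X)_\ip\neq0$. Replacing $X$ by $X[j-i]$, we may also assume $i=j$. Represent $X$ by a bounded above complex of finitely generated free modules, and put $A=R/\ip$ and $P=A\otimes_RX$. Then
\[
\Hom(P,Y)\cong\Hom(A,\rhom(X,Y))=0.
\]
By Nakayama's lemma, $\h^i(P\otimes_Ak(\ip))\cong\h^i(X)_\ip\otimes_{R_\ip}k(\ip)$ is nonzero. So there are a cycle $z\in P^i\otimes_Ak(\ip)$ and a linear form $\lambda$ on this vector space that vanishes on the boundaries but not on $z$. After clearing denominators we have $z\in P^i$ and $\lambda(P^i)\subset A$. We obtain maps of complexes
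\[
A[-i]\overset{z}{\lto}P\overset{\lambda}{\lto}A[-i]
\]
whose composite is multiplication by some $a\notin\ip$. For any $v\colon A[-i]\to Y$ we have $v\lambda=0$, and hence $av=0$.
\end{proof}

The second lemma is proved by a known argument, with a Koszul complex at a minimal prime of the support; see \cite[\S4]{LS}.

\begin{lem}
\label{zero}
For every sp-filtration $\phi$, we have $\CU_\phi\cap\CF_\phi=0$.
\end{lem}

\begin{proof}
Let $0\neq Y\in\CU_\phi$. Choose $\ip=(a_1,\dots,a_r)$ minimal in $\bigcup_j\supp(\h^j(Y))$, and choose $i$ with $\h^i(Y)_\ip\neq0$. Thus $\ip\in\phi(i)$. Let $K_0=R$, and let $K_t$ be the cone of multiplication by $a_t$ on $K_{t-1}$. The modules $E_t^j=\ext^j(K_t,Y)_\ip$ fit in exact sequences
\[
E_{t-1}^{j-1}\lto E_t^j\lto E_{t-1}^j\overset{a_t}{\lto}E_{t-1}^j.
\]
By the minimality of $\ip$, each element of each $E_0^j$ is killed by a power of $\ip$. By induction the same holds for all $E_t^j$. Since $a_t$ cannot act injectively on a nonzero module of this kind, $E^i_{t-1}\neq0$ implies $E^i_t\neq0$. Hence $\Hom(K_r[-i],Y)\neq0$.

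The homologies of the Koszul complex $K_r$ lie in degrees $\le0$ and are killed by $\ip$. So $K_r[-i]\in\CU_\phi\cap\Dbc(R)$, and $Y\notin\CF_\phi$ by \eqref{devissage}.
\end{proof}

\begin{prop}
\label{aisle}
Let $\CS\subset\Dc^-(R)$ be a set, and let $\phi(i)$ be the union of the sets $\supp(\h^j(X))$ for $X\in\CS$ and $j\ge i$. Then $\aisle{\CS}=\CU_\phi$, and its co-aisle is $\CF_\phi$.
\end{prop}

\begin{proof}
Let $\CU=\aisle{\CS}$ and let $\CF$ be its co-aisle. The closure properties of $\CU_\phi$ give $\CU\subset\CU_\phi$, while Lemmas~\ref{test} and~\ref{denominators} give $\CF\subset\CF_\phi$. For $X\in\D(R)$, take the triangle $U\to X\to Y\overset{+}{\to}$ with $U\in\CU$ and $Y\in\CF$. If $X\in\CU_\phi$, then $Y\in\CU_\phi\cap\CF_\phi=0$, so $X\in\CU$. If $X\in\CF_\phi$, then $U\in\CU_\phi\cap\CF_\phi=0$, so $X\in\CF$.
\end{proof}

\begin{thm}
\label{classification}
For an aisle $\CU$ of $\D(R)$, the following are equivalent:
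\begin{enumerate}
\item $\CU$ is compactly generated;
\item $\CU$ is generated by shifts of cyclic (or of finitely generated) modules;
\item $\CU$ is generated by objects of $\Dbc(R)$;
\item $\CU$ is generated by objects of $\Dc^-(R)$;
\item $\CU=\CU_\phi$ for some sp-filtration $\phi$.
\end{enumerate}
The map $\phi\mapsto\CU_\phi$ is a bijection from the sp-filtrations onto these aisles. The co-aisle of $\CU_\phi$ is
\[
\CF_\phi=\{Y\in\D(R)\,;\ \RG_{\phi(i)}Y\in\D^{>i}(R)\text{ for all }i\}.
\]
\end{thm}

\begin{proof}
Each of (1) and (2) implies (3), which implies (4), and (4) implies (5) by Proposition~\ref{aisle}. Now let $\phi$ be any sp-filtration. By the same proposition, $\CU_\phi$ is the aisle generated by the complexes $R/\ip[-i]$ with $\ip\in\phi(i)$, and its co-aisle is $\CF_\phi$. This remains true if each $R/\ip$ is replaced by a Koszul complex on generators of $\ip$. So (5) implies (1) and (2). The filtration is determined by its aisle, since $\ip\in\phi(i)$ if and only if $R/\ip[-i]\in\CU_\phi$.

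It remains to rewrite $\CF_\phi$; this description will not be used later. Recall that for $Z$ stable under specialization, $\RG_Z$ is right adjoint to the inclusion of the complexes whose homologies are supported in $Z$ \cite[\S2 and Theorem~5.6]{AJSo2}. In particular $\ext^i(R/\ip,Y)\cong\ext^i(R/\ip,\RG_{\phi(i)}Y)$ for $\ip\in\phi(i)$, which gives the inclusion $\supset$. Conversely, let $Y\in\CF_\phi$ and put $N=\tau^{\le i}\RG_{\phi(i)}Y$. Then $N\in\CU_\phi$, so $\Hom(N,\RG_{\phi(i)}Y)\cong\Hom(N,Y)=0$. This forces $N=0$.
\end{proof}

We write $\tau^{\le}_\phi X\to X\to\tau^{>}_\phi X\overset{+}{\to}$ for the truncation triangle of $(\CU_\phi,\CF_\phi[1])$, and call it the \emph{$\phi$-triangle} of $X$. Let $\phi_{\le n}$ be the sp-filtration that agrees with $\phi$ in degrees $\le n$ and is empty in degrees $>n$.

\begin{cor}
\label{commute}
For $X\in\D(R)$ and $n\in\ZZ$ there is an isomorphism
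\[
\tau^{\le n}\tau^{\le}_\phi X\cong\tau^{\le}_{\phi_{\le n}}\tau^{\le n}X.
\]
In particular, $\tau^{\le}_\phi$ and $\tau^{>}_\phi$ preserve $\D^+(R)$.
\end{cor}

\begin{proof}
Both complexes belong to $\CU_{\phi_{\le n}}=\CU_\phi\cap\D^{\le n}(R)$, and both represent the functor $\Hom(-,X)$ on this category. For the last assertion, take $n$ with $\tau^{\le n}X=0$.
\end{proof}

\section{Necessity of the weak Cousin condition}
\label{necessity}

\begin{defn}
An inclusion of primes $\ip\subsetneq\iq$ is \emph{saturated} if no prime lies strictly between them. An sp-filtration $\phi$ satisfies the \emph{weak Cousin condition} if $\iq\in\phi(n+1)$ implies $\ip\in\phi(n)$ for every $n$ and every saturated inclusion $\ip\subsetneq\iq$.
\end{defn}

\begin{para}
\label{restricts}
We say that $\phi$ \emph{restricts to} $\Dc^\sharp(R)$ if $\tau^{\le}_\phi$ preserves this category, or equivalently if
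\[
\Dc^\sharp(R)\subset(\CU_\phi\cap\Dc^\sharp(R))*\CF_\phi.
\]
In that case $\CU_\phi\cap\Dc^\sharp(R)$ is an aisle of $\Dc^\sharp(R)$. The converse also holds. Indeed, the right orthogonal of $\CU_\phi\cap\Dc^\sharp(R)$ is contained in $\CF_\phi$ by the definition of $\CF_\phi$, so the truncation triangles of such an aisle are $\phi$-triangles.
\end{para}

The next proof adapts the argument of Bass's lemma \cite[Lemma~3.1]{Ba}.

\begin{thm}
\label{nec}
Let $\phi$ be an sp-filtration and let $\ip\subsetneq\iq$ be a saturated inclusion with $\iq\in\phi(n+1)$. Consider the $\phi$-triangle
\[
U\lto R/\ip[-n]\overset{u}{\lto}Y\tri.
\]
If $U$ or $Y$ belongs to $\Dc(R)$, then $\ip\in\phi(n)$. Consequently, an sp-filtration that restricts to one of the categories $\Dc^\sharp(R)$ satisfies the weak Cousin condition.
\end{thm}

\begin{proof}
In either case $Y\in\Dc^+(R)$ by Corollary~\ref{commute}, so $M=\ext^n(R/\ip,Y)$ is finitely generated. Choose $a\in\iq\setminus\ip$. Then $M/aM$ embeds in $\ext^{n+1}(R/(\ip+aR),Y)$.

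Let $R/\ir$ be a factor in a prime filtration of $R/(\ip+aR)$. Either $\ir=\iq$, and then $\ext^{n+1}(R/\ir,Y)=0$, or $\ir\not\subset\iq$, and then this module vanishes at $\iq$. Hence $(M/aM)_\iq=0$, and $M_\iq=0$ by Nakayama's lemma. So the element $u\in M$ is killed by some $s\notin\iq$, which means that multiplication by $s$ on $R/\ip[-n]$ factors through $U$. As $s\notin\ip$, we conclude that $\ip\in\supp(\h^n(U))\subset\phi(n)$.
\end{proof}

For the converse it will be enough to deal with bounded complexes, by the following reduction.

\begin{cor}
\label{bounded}
Let $\phi$ be an sp-filtration.
\begin{enumerate}
\item If $\phi$ restricts to $\Dbc(R)$, then it restricts to $\Dc^-(R)$.
\item If every $\phi_{\le n}$ restricts to $\Dbc(R)$, then $\phi$ restricts to $\Dc(R)$ and to $\Dc^+(R)$.
\end{enumerate}
\end{cor}

\begin{proof}
(1) The set $Z=\bigcup_i\phi(i)$ is stable under specialization and, by Theorem~\ref{nec}, under generalization. So $Z$ and its complement are both unions of irreducible components of $\spec(R)$. It follows that $Z$ is open and closed, and that $Z=\phi(m)$ for some $m$. A complex in $\Dc^-(R)$ therefore splits as $X_1\oplus X_2$, with $X_1$ supported in $Z$ and $X_2$ in its complement. Now $X_2\in\CF_\phi$, $\tau^{\le m}X_1\in\CU_\phi\cap\Dc^-(R)$ and $\tau^{>m}X_1\in\Dbc(R)$. By the associativity of $*$, both summands lie in $(\CU_\phi\cap\Dc^-(R))*\CF_\phi$.

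(2) Apply (1) to each $\phi_{\le n}$ and use Corollary~\ref{commute}.
\end{proof}

\section{Sufficiency over rings with dualizing complex}
\label{sufficiency}

\begin{para}
\label{dual}
A \emph{dualizing complex} is a complex $D\in\Dbc(R)$ of finite injective dimension such that, with $X^\vee:=\rhom(X,D)$, the natural map $X\to X^{\vee\vee}$ is an isomorphism for all $X\in\Dbc(R)$. Thus $(-)^\vee$ is a duality of $\Dbc(R)$. A complex $D\in\Dc^+(R)$ is \emph{pointwise dualizing} if each $D_\ip$ is dualizing over $R_\ip$. Dualizing complexes are pointwise dualizing \cite[V, \S2]{RD}.

Let $D$ be pointwise dualizing. Over $R_\ip$ we take duals with respect to $D_\ip$, so that $(X^\vee)_\ip\cong X_\ip^\vee$ for $X\in\Dbc(R)$. There is a function $d\colon\spec(R)\to\ZZ$ such that
\[
k(\ip)^\vee\cong k(\ip)[-d(\ip)],
\]
and $d(\iq)=d(\ip)+1$ for every saturated inclusion $\ip\subsetneq\iq$ \cite[V, Propositions~3.4 and~7.1]{RD}.
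\end{para}

\begin{para}
\label{setup}
From here through Proposition~\ref{induction}, we fix a pointwise dualizing complex $D$ and an sp-filtration $\phi$ satisfying the weak Cousin condition. Put
\[
g(\ip):=d(\ip)-\sup\{i\,;\ \ip\in\phi(i)\}\in\ZZ\cup\{\pm\infty\}.
\]
Thus $\ip\in\phi(i)$ if and only if $d(\ip)-i\ge g(\ip)$. Up to normalization, $g$ is the dual perversity of \cite{Bez, AB}. The weak Cousin condition says precisely that
\begin{equation}
\label{monotone}
g(\ip)\le g(\iq)\quad\text{whenever }\ip\subset\iq.
\end{equation}
For $X\in\Dc^+(R)$, define the set of \emph{bad primes}
\[
B(X):=\bigcup_{i\in\ZZ}\{\ip\in\phi(i)\,;\ \ext^i(R/\ip,X)_\ip\neq0\}.
\]
Whether $\ip$ is bad depends only on $X_\ip$. By Lemma~\ref{test}, $B(X)=\varnothing$ implies $X\in\CF_\phi$.
\end{para}

The first lemma is the pointwise form of the duality in \cite[Lemma~3.3]{AB}.

\begin{lem}
\label{bad}
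Let $X\in\Dc^+(R)$ with $X_\ip$ bounded. Then $\ip\in B(X)$ if and only if $\h^j(X_\ip^\vee)\neq0$ for some $j\ge g(\ip)$.
\end{lem}

\begin{proof}
For $i+j=d(\ip)$, duality over $R_\ip$ gives
\begin{equation}
\label{iso}
\ext^i(R/\ip,X)_\ip\cong\Hom_{\D(R_\ip)}(X_\ip^\vee,k(\ip)[-j]).
\end{equation}
We may assume $X_\ip^\vee\neq0$. The right side vanishes when $j$ exceeds the top homological degree of $X_\ip^\vee$. It is nonzero when $j$ equals that degree, because the top homology maps onto $k(\ip)$.
\end{proof}

\begin{lem}
\label{generic}
Assume that
\begin{enumerate}
\item[(a)] $D$ is dualizing, or
\item[(b)] $\phi(n+1)=\varnothing$ for some $n$.
\end{enumerate}
Then, for $X\in\Dbc(R)$, every generic point of the closure $\overline{B(X)}$ belongs to $B(X)$.
\end{lem}

\begin{proof}
Given $\ip\notin B(X)$, we will find $s\notin\ip$ such that $\V(\ip)\setminus\V(s)$ does not meet $B(X)$. This suffices: if $\ip$ were a generic point of $\overline{B(X)}$, that set would contain a nonempty open subset of $\overline{B(X)}$.

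(a) The module $\bigoplus_{j\ge g(\ip)}\h^j(X^\vee)$ is finitely generated and vanishes at $\ip$. Any $s\notin\ip$ that annihilates it will do, by Lemma~\ref{bad} and \eqref{monotone}.

(b) This case is needed only for rings without a dualizing complex. If $g(\ip)=+\infty$, take $s=1$. Otherwise $g(\ip)$ is finite and $C:=\tau^{<g(\ip)}(X^\vee)$ belongs to $\Dbc(R)$. The map $C\to X^\vee$ is an isomorphism at $\ip$. By duality over $R_\ip$, so is its adjoint $X\to C^\vee$. Complete the latter to a triangle
\[
E\lto X\lto C^\vee\tri.
\]
Since $E\in\Dc^+(R)$ and $E_\ip=0$, some $s\notin\ip$ annihilates $\h^i(E)$ for all $i\le n$. Let $\iq\in\V(\ip)\setminus\V(s)$. Then $E_\iq\in\D^{>n}(R_\iq)$, so $\iq\notin B(E)$. The complex $(C^\vee)_\iq$ is bounded, and its dual $C_\iq$ lies in degrees $<g(\ip)\le g(\iq)$, so $\iq\notin B(C^\vee)$ by Lemma~\ref{bad}. The long exact sequence of $\ext$ now gives $\iq\notin B(X)$.
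\end{proof}

We come to the central step.

\begin{prop}
\label{induction}
Under either hypothesis of Lemma~\ref{generic}, $\phi$ restricts to $\Dbc(R)$.
\end{prop}

\begin{proof}
Put $\CV=\CU_\phi\cap\Dbc(R)$, and suppose that some $X\in\Dbc(R)$ is not in $\CV*\CF_\phi$. Let $W$ be minimal among the closed sets $\overline{B(X)}$ of such counterexamples. It is nonempty by \ref{setup}; fix a generic point $\ip$ of $W$. For $X\in\Dbc(R)$ with $B(X)\subset W$, set
\[
\ell(X):=\sum_{j\ge g(\ip)}\lth_{R_\ip}\h^j(X_\ip^\vee).
\]
This number is finite. Indeed, $X_\ip^\vee\in\Dbc(R_\ip)$, and a prime $\iq\subsetneq\ip$ satisfies $\iq\notin B(X)$ and $g(\iq)\le g(\ip)$, so the modules in the sum vanish at $\iq$ by Lemma~\ref{bad}.

Among the counterexamples with $\overline{B(X)}=W$, choose one with $\ell(X)$ least. By Lemma~\ref{generic} we have $\ip\in B(X)$. So the top homological degree $j$ of $X_\ip^\vee$ satisfies $j\ge g(\ip)$, that is, $\ip\in\phi(i)$ for $i=d(\ip)-j$. Choose a map $c\colon X_\ip^\vee\to k(\ip)[-j]$ that is surjective on $\h^j$. By \eqref{iso}, after multiplying $c$ by a unit of $R_\ip$ we have $c=u_\ip^\vee$ for some $u\colon R/\ip[-i]\to X$. Form the triangle
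\[
R/\ip[-i]\overset{u}{\lto}X\lto X'\tri.
\]
The map $X\to X'$ is an isomorphism at every prime outside $\V(\ip)$, so $B(X')\subset B(X)\cup\V(\ip)\subset W$. Localizing at $\ip$ and dualizing gives
\[
(X'_\ip)^\vee\lto X_\ip^\vee\overset{c}{\lto}k(\ip)[-j]\tri,
\]
and the surjectivity of $\h^j(c)$ yields $\ell(X')=\ell(X)-1$. By our two minimal choices, $X'\in\CV*\CF_\phi$. But $R/\ip[-i]\in\CV$, so $X\in\CV*\CV*\CF_\phi=\CV*\CF_\phi$, a contradiction.
\end{proof}

\begin{rem}
The sentence proving $\ell(X)<\infty$ is the familiar duality argument behind Grothendieck's finiteness theorem \cite[Expos\'e~VIII]{SGA2}, in the case of the closed point of a local ring. The choice of $\ip$ is what makes this case sufficient.
\end{rem}

\begin{thm}
\label{main}
Let $\phi$ be an sp-filtration of $\spec(R)$. Assume that $R$ has a dualizing complex and $\sharp\in\{-,+,\bb,\text{``blank''}\}$, or that $R$ has a pointwise dualizing complex and $\sharp\in\{+,\text{``blank''}\}$. Then $\CU_\phi\cap\Dc^\sharp(R)$ is an aisle of $\Dc^\sharp(R)$ if and only if $\phi$ satisfies the weak Cousin condition.
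\end{thm}

\begin{proof}
The condition is necessary by \ref{restricts} and Theorem~\ref{nec}. Suppose that it holds. Then it holds for each $\phi_{\le n}$, so each $\phi_{\le n}$ restricts to $\Dbc(R)$ by Proposition~\ref{induction}. By Corollary~\ref{bounded}(2), $\phi$ restricts to $\Dc(R)$ and $\Dc^+(R)$. If $R$ has a dualizing complex, Proposition~\ref{induction} applies to $\phi$ itself. So $\phi$ restricts to $\Dbc(R)$, and then to $\Dc^-(R)$ by Corollary~\ref{bounded}(1).
\end{proof}

\begin{rem}
In \cite[Corollary~6.10]{AJS} the pointwise case is obtained by localizing at every prime. A module with finitely generated localizations need not be finitely generated, as $\bigoplus_p\ZZ/p\ZZ$ shows, so that reduction needs a further argument. Case (b) of Lemma~\ref{generic} provides the required global finiteness.
\end{rem}

\begin{cor}
\label{all}
Let $R$ have a dualizing complex and let $\sharp\in\{-,+,\bb,\text{``blank''}\}$. The map $\phi\mapsto\CU_\phi\cap\Dc^\sharp(R)$ is a bijection between:
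\begin{enumerate}
\item the sp-filtrations that satisfy the weak Cousin condition;
\item the aisles of $\Dc^\sharp(R)$ of the form $\aisle{\CS}\cap\Dc^\sharp(R)$, where $\CS$ is a set of objects of $\Dbc(R)$ or, equivalently, of perfect complexes.
\end{enumerate}
For $\sharp\in\{-,\bb\}$, every aisle of $\Dc^\sharp(R)$ is of this form.
\end{cor}

\begin{proof}
The map is well defined and surjective by Theorems~\ref{classification} and~\ref{main}. It is injective because the complexes $R/\ip[-i]$ belong to $\Dc^\sharp(R)$.

Let $\sharp\in\{-,\bb\}$ and let $(\CV,\CE[1])$ be a $t$-structure on $\Dc^\sharp(R)$. Each object of $\CV$ is isomorphic to a complex of finitely generated free modules, so $\CV$ has a set $\CS$ of representatives up to isomorphism. Proposition~\ref{aisle}, applied to $\CS$, gives an sp-filtration $\phi$ with $\CV\subset\CU_\phi$ and $\CE\subset\CF_\phi$. The truncation triangles of $(\CV,\CE[1])$ are therefore $\phi$-triangles, and $\CV=\CU_\phi\cap\Dc^\sharp(R)$.
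\end{proof}

\end{document}
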